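\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal S}
\newcommand{\Sym}{\mathfrak S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Endomorphisms of Artin groups of type $B_n$: a direct proof]
{A direct proof of the classification of endomorphisms of Artin groups of type $B_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Paris--Soroko classification of the endomorphisms
of the Artin group of type $B_n$, $n\ge5$. No classification of homomorphisms
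into braid groups is assumed.

\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F36, secondary: 57K20.

\smallskip\noindent
{\bf Keywords\ \ } Artin groups of type $B_n$, endomorphisms, half-twists,
reduction systems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A \emph{Coxeter graph} $\Gamma$ records a number
$m_{s,t}=m_{t,s}\in\{2,3,\dots,\infty\}$ for each pair of distinct elements of a
finite set $S$. Its \emph{Artin group} $A[\Gamma]$ is generated by $S$, with one
relation $sts\cdots=tst\cdots$, of length $m_{s,t}$ on each side, for each finite
$m_{s,t}$. The group $A[A_{n-1}]$ is the braid group on $n$ strands. The group
$A[B_n]$ has generators $r_1,\dots,r_n$ and relations
\begin{gather*}
r_ir_{i+1}r_i=r_{i+1}r_ir_{i+1}\quad(1\le i\le n-2),\qquad
r_ir_j=r_jr_i\quad(|i-j|\ge2),\\
(r_{n-1}r_n)^2=(r_nr_{n-1})^2.
\end{gather*}

The automorphisms of braid groups were found by Dyer and Grossman~\cite{DG}, and
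those of $A[B_n]$ by Charney and Crisp~\cite{CC}. Bell and Margalit described the
injective endomorphisms of both families~\cite{BM1,BM2}. Arbitrary endomorphisms
of braid groups were classified by Castel~\cite{Cas}, whose result was reproved
and extended by Chen, Kordek and Margalit~\cite{CKM} and by Orevkov~\cite{Or2}.
Castel and Paris then treated type $D_n$~\cite{CP}, and Paris and Soroko treated
types $\tilde A_n$~\cite{PS1} and $B_n$~\cite{PS2}.

The known proof for type $B_n$ has three layers. It starts from the
classification of the homomorphisms $A[A_{n-1}]\to A[A_n]$ in~\cite{Cas,CKM}.
From this, the homomorphisms $A[\tilde A_{n-1}]\to A[A_n]$ are determined
in~\cite[Proposition~4.1]{PS1}. Finally, their extensions to $A[B_n]$ are worked
out case by case in~\cite{PS2}.

Our purpose is to replace all three layers by one short argument (see
Theorem~\ref{main} for the statement). We view $A[B_n]$ as a group of mapping
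classes of a punctured disk. An endomorphism with non-abelian image can be
conjugated so that it does not change the permutation of the punctures. This
leaves room for only two circles in the reduction system of the image of $r_1$,
and forces that image to be a power of a half-twist, up to two Dehn twists. The
arcs obtained in this way close up into an embedded polygon. Such a polygon
either surrounds the distinguished puncture or does not, and it has one of two
orientations. These four possibilities are the four families in the theorem.
The proof uses standard facts about mapping classes and the classical
description of the permutation representations of degree $n$ of the braid group
on $n$ strands. The classification of the endomorphisms of braid groups comes
out as a consequence (Remark~\ref{castel}).

Several of the ideas have earlier sources. The passage to permutations through
the perfectness of the commutator subgroup is due to Lin~\cite{Lin}.
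Permutations are combined with reduction systems in Orevkov's study of
commutator subgroups of braid groups~\cite{Or1,Or2}. Symmetry is used to restrict
the reduction systems of the images of generators in~\cite{Cas,CKM,KM}.
Lemma~\ref{braid} is known from~\cite{BM1}, where a double cover is used; we
include a direct proof. The four ways of closing a chain of arcs already occur
in~\cite{PS1}.

Section~\ref{sec2} fixes the notation and states the theorem.
Section~\ref{sec3} lists the results that we quote and proves two lemmas on
arcs. The theorem is proved in Section~\ref{sec4}, and Section~\ref{sec5}
consists of two remarks.

\section{Definitions and statements}\label{sec2}

Throughout, $n\ge5$ and $G=A[B_n]$. We keep the notation of~\cite{PS2}. Put
\[
\rho_B=r_1r_2\cdots r_n,\qquad t_i=r_i\quad(1\le i\le n-1),\qquad
t_0=\rho_B\,t_{n-1}\,\rho_B^{-1},
\]
and read the indices of the $t_i$ modulo $n$. By~\cite{KP}, the group $G$ is
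presented by the generators $t_0,\dots,t_{n-1},\rho_B$ and the relations
\begin{equation}\label{rel}
t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad
t_it_j=t_jt_i\quad(i-j\not\equiv\pm1),\qquad
\rho_B\,t_i\,\rho_B^{-1}=t_{i+1}.
\end{equation}
The element $\Delta_B=\rho_B^n$ is central. The set $Y=\{t_1,\dots,t_{n-1}\}$
generates a copy $A_Y$ of $A[A_{n-1}]$, whose Garside element is denoted by
$\Delta_Y$. In $A_Y$ we consider
\[
\rho_0=t_1t_2\cdots t_{n-1},\qquad
\rho_1=t_1^{-1}t_2^{-1}\cdots t_{n-1}^{-1},\qquad
v_k=\rho_k\,t_{n-1}\,\rho_k^{-1}\quad(k=0,1).
\]
The element $\Delta_Y^2=\rho_0^n$ is central in $A_Y$. Two endomorphisms of $G$
are \emph{conjugate} if one is the other followed by an inner automorphism.

\begin{thm}[{Paris--Soroko~\cite[Theorem~2.1]{PS2}}]\label{main}
For $n\ge5$, every endomorphism of $A[B_n]$ is conjugate to an endomorphism
$\varphi$ in the following list, where $\varepsilon\in\{\pm1\}$, $k\in\{0,1\}$ and
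$p,q,r,s\in\Z$.
\begin{itemize}
\item[(1)] $\varphi(t_i)=g$ for all $i$, and $\varphi(\rho_B)=h$, where $g$ and
$h$ are commuting elements of $A[B_n]$.
\item[(2a)] $\varphi(t_i)=t_i^\varepsilon\Delta_B^p$ for all $i$, and
$\varphi(\rho_B)=\rho_B\Delta_B^q$.
\item[(2b)] $\varphi(t_i)=t_{n-i}^\varepsilon\Delta_B^p$ for all $i$, and
$\varphi(\rho_B)=\rho_B^{-1}\Delta_B^q$.
\item[(3)] $\varphi(t_i)=t_i^\varepsilon\Delta_Y^{2p}\Delta_B^q$ for
$1\le i\le n-1$, $\ \varphi(t_0)=v_k^\varepsilon\Delta_Y^{2p}\Delta_B^q$, and
$\varphi(\rho_B)=\rho_k\Delta_Y^{2r}\Delta_B^s$.
\end{itemize}
\end{thm}

Conversely, each of these assignments respects the relations~\eqref{rel}, and so
defines an endomorphism.

\section{Preliminaries}\label{sec3}

\subsection{The punctured disk}
Let $\D$ be a disk with punctures $1,\dots,n,*$, placed from left to right on a
horizontal line, and let $P=\{1,\dots,n\}$. Let $\MM$ be its mapping class group,
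with $\partial\D$ fixed pointwise. Our reference for mapping classes
is~\cite{FM}.

A \emph{circle} is a simple closed curve enclosing at least $2$ and at most $n$
punctures. An \emph{arc} is a simple path that joins two distinct punctures and
meets no other. Both are taken up to isotopy, and two circles are called
\emph{disjoint} if they have disjoint representatives (so they may be equal). We
will often use the following observation: \emph{disjoint circles enclose nested
or disjoint sets of punctures, and they are equal if these sets are equal}.

For an arc $a$, let $\hat a$ be the boundary of a regular neighborhood of $a$, and
let $H_a$ be the counterclockwise half-twist along $a$. Every circle enclosing two
punctures is $\hat a$ for a unique arc $a$. The Dehn twist about $\gamma$ is
$T_\gamma$, with its sign chosen so that $H_a^2=T_{\hat a}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.66,thick,font=\footnotesize]
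\begin{scope}
\draw (3.9,0) ellipse (4.4 and 2.3);
\draw[blue] (1,0)--(5,0);
\draw[red] (5,0) .. controls (5.7,-0.9) and (7.5,-1.1) .. (7.5,0)
  .. controls (7.5,1.9) and (2,1.7) .. (1,0);
\foreach \x in {1,2,3,4,5,6.7} \fill (\x,0) circle (2.6pt);
\foreach \x in {1,2,3,4} \node[blue] at (\x+0.55,-0.35) {$a_{\x}$};
\node[red] at (4.3,1.7) {$a_0$};
\node at (0.65,0) {$1$};
\node at (5,0.4) {$5$};
\node at (6.7,0.4) {$*$};
\end{scope}
\begin{scope}[xshift=10cm]
\draw (3.9,0) ellipse (4.4 and 2.3);
\draw[dashed] (3,0) ellipse (2.8 and 1.55);
\draw[blue] (1,0)--(5,0);
\draw[red] (5,0) .. controls (4.3,1.1) and (1.7,1.1) .. (1,0);
\draw[red] (5,0) .. controls (4.3,-1.1) and (1.7,-1.1) .. (1,0);
\foreach \x in {1,2,3,4,5,6.7} \fill (\x,0) circle (2.6pt);
\node[red] at (3,1.13) {$c_0$};
\node[red] at (3,-1.15) {$c_1$};
\node at (5.5,1.25) {$d$};
\node at (0.65,0) {$1$};
\node at (5.35,0) {$5$};
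\node at (6.7,0.4) {$*$};
\end{scope}
\end{tikzpicture}
\caption{The arcs $a_i$, $c_0$, $c_1$ and the circle $d$, for $n=5$.}\label{fig}
\end{figure}

For $1\le i\le n-1$, let $a_i$ be the segment from $i$ to $i+1$, and let $d$ bound
a regular neighborhood of $a_1\cup\dots\cup a_{n-1}$. We use the standard
identification of $G$ with the stabilizer of $*$ in $\MM$ (see~\cite{Man,KP}).
It sends $t_i$ to $H_{a_i}$ for $1\le i\le n-1$, and $r_n$ to the square of the
half-twist along the segment from $n$ to $*$. We have $\Delta_Y^2=T_d$ and
$\Delta_B=T_{\partial\D}$. The action on $P$ gives an epimorphism
$\omega\colon G\to\Sym_n$, with $\omega(t_i)=(i\ \,i{+}1)$ and
$\omega(\rho_B)=(1\,2\cdots n)$.

The braid $\rho_0$ carries the puncture $n$ to position $1$, passing above the
others, and $\rho_1$ does the same passing below. The braid $\rho_B=\rho_0r_n$
first takes the puncture $n$ around $*$. Hence the arcs $a_0=\rho_B(a_{n-1})$ and
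$c_k=\rho_k(a_{n-1})$ are as in Figure~\ref{fig}, and $t_0=H_{a_0}$,
$v_k=H_{c_k}$.

\subsection{Quoted results}
The first result goes back to Artin~\cite{Art} in the transitive case and to
Lin~\cite{Lin} in general. For a short elementary proof see
Kolay~\cite[Theorem~1 and Corollary~2]{Kol}.

\begin{thm}\label{artin}
For $n\ge5$, a homomorphism $A_Y\to\Sym_n$ with non-cyclic image is the
restriction of $\alpha\circ\omega$ for some automorphism $\alpha$ of $\Sym_n$. If
$\alpha$ is not inner, then $n=6$ and $\alpha$ sends $6$-cycles to permutations of
cycle type $(3,2,1)$.
\end{thm}

When we cut $\D$ along disjoint circles, we regard each piece as a punctured
sphere by collapsing its boundary components to punctures. The essential (or
canonical) reduction system of $f\in\MM$ is denoted by $\RR(f)$. It is a possibly
empty set of pairwise disjoint circles.

\begin{thm}[{\cite{BLM}; see also~\cite[Chapter~13]{FM}}]\label{blm}
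Let $f,g\in\MM$.
\begin{enumerate}
\item $\RR(gfg^{-1})=g(\RR(f))$.
\item If $f$ and $g$ commute, then every circle of $\RR(f)$ is disjoint from every
circle of $\RR(g)$.
\item If $f$ preserves a piece of $\D$ cut along $\RR(f)$, then it induces a
periodic or a pseudo-Anosov class on that piece.
\end{enumerate}
\end{thm}

\begin{prop}\label{facts}\leavevmode
\begin{enumerate}
\item A periodic mapping class of a punctured sphere that fixes three punctures
is trivial, since it is realized by a M\"obius transformation
\textup{\cite[Theorem~7.1]{FM}}.
\item In the group of mapping classes of a punctured sphere that fix a given
puncture, the centralizer of a pseudo-Anosov class is abelian
\textup{\cite[Proposition~4.2]{GW}}.
\item If $f\in\MM$ preserves each circle of a disjoint family and is trivial on
every piece, then $f$ is a product of powers of the twists about these circles
and $\partial\D$ \textup{\cite[Propositions~3.19 and~3.20]{FM}}.
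\item For circles $\beta,\gamma,\gamma'$ and $m\in\Z$, geometric intersection
numbers satisfy
$|m|\,i(\beta,\gamma)\,i(\beta,\gamma')\le i(T_\beta^m(\gamma),\gamma')+i(\gamma,\gamma')$
\textup{\cite[Proposition~3.4]{FM}}.
\end{enumerate}
\end{prop}

\subsection{Two lemmas on arcs}

\begin{lem}\label{braid}
Let $a,b$ be arcs with exactly one common endpoint, and let $m\ne0$. If $x=H_a^m$
and $y=H_b^m$ satisfy $xyx=yxy$, then $m=\pm1$, and $a,b$ have representatives
with disjoint interiors.
\end{lem}

\begin{proof}
The relation gives $xy^2x^{-1}=y^{-1}x^2y$ and $x^{-1}y^2x=yx^2y^{-1}$. Here
$x^2=T_{\hat a}^m$ and $y^2=T_{\hat b}^m$, and a non-zero power of a twist
determines its circle. So we may set
\[
\gamma=x(\hat b)=y^{-1}(\hat a),\qquad\text{and then}\qquad
T_{\hat b}^m(\gamma)=y(\hat a)=x^{-1}(\hat b).
\]
Since $x$ fixes $\hat a$ and $y$ fixes $\hat b$, the numbers $i(\gamma,\hat a)$,
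$i(\gamma,\hat b)$ and $i(T_{\hat b}^m(\gamma),\hat a)$ all equal
$N=i(\hat a,\hat b)$. Proposition~\ref{facts}(4) gives $|m|N^2\le2N$. The number
$N$ is even. It is not zero, because $\hat a$ and $\hat b$ enclose pairs that are
neither nested nor disjoint. Hence $|m|=1$ and $N=2$. The disks bounded by $\hat a$
and $\hat b$ therefore intersect in a single bigon, which contains the common
endpoint. We can draw $a$ and $b$ in these disks so that they meet only at that
point.
\end{proof}

A \emph{polygon} is a sequence of arcs $(b_i)_{i\in\Z/n\Z}$ which, taken in this
order, form a simple closed curve with vertex set $P$. The order orients the
curve. A \emph{shift} of the polygon is an element $h\in G$ such that
$h(b_i)=b_{i+1}$ for all $i$, up to isotopy. Figure~\ref{fig} shows four
\emph{model polygons}, each with a shift $\theta$:
\[
\begin{array}{c|c|c|c|c}
\text{model}&(b_0,b_1,\dots,b_{n-1})&\theta&\text{encloses }*&\text{orientation}\\ \hline
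\text{(2a)}&(a_0,a_1,\dots,a_{n-1})&\rho_B&\text{yes}&\text{counterclockwise}\\
\text{(2b)}&(a_0,a_{n-1},\dots,a_1)&\rho_B^{-1}&\text{yes}&\text{clockwise}\\
\text{(3), }k=0&(c_0,a_1,\dots,a_{n-1})&\rho_0&\text{no}&\text{counterclockwise}\\
\text{(3), }k=1&(c_1,a_1,\dots,a_{n-1})&\rho_1&\text{no}&\text{clockwise}
\end{array}
\]

\begin{lem}\label{polygon}
Every polygon is carried to a model polygon by an element of $G$. Every shift of
a model polygon has the form $\theta\Delta_Y^{2r}\Delta_B^s$, where $r=0$ for the
models \textup{(2a)} and \textup{(2b)}.
\end{lem}

\begin{proof}
Take the model that agrees with the given polygon in the last two columns of the
table. Choose a homeomorphism between the two curves that matches sides with equal
indices. By the Schoenflies theorem it extends to a homeomorphism of $\D$ fixing
$\partial\D$ and $*$. This homeomorphism preserves $P$, so its class lies in $G$.

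If $h$ is a shift of a model, then $\theta^{-1}h$ fixes each side, and hence each
vertex. By the Alexander method~\cite[Section~2.3]{FM}, it has a representative
that fixes the curve pointwise. The inside of the curve is a disk with at most one
puncture, and its mapping class group is trivial. In the models (2a) and (2b) the
outside is an annulus, whose mapping class group is generated by
$T_{\partial\D}=\Delta_B$. In the models (3) it is a once-punctured annulus, whose
mapping class group is generated by the commuting boundary twists
$T_d=\Delta_Y^2$ and $\Delta_B$.
\end{proof}

\section{Proofs for endomorphisms of $A[B_n]$}\label{sec4}

Let $\varphi$ be an endomorphism of $G$, and write
\[
f_i=\varphi(t_i),\qquad h=\varphi(\rho_B),\qquad\text{so that}\qquad
hf_ih^{-1}=f_{i+1}.
\]
If $f_1=f_2$, then all the $f_i$ are equal and commute with $h$, so $\varphi$ is of
type~(1). From now on we assume that $f_1\ne f_2$.

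\begin{lem}\label{perm}
After replacing $\varphi$ by a conjugate, we have $\omega\circ\varphi=\omega$.
\end{lem}

\begin{proof}
The commutator subgroup $K$ of $A_Y$ is perfect~\cite{GL}. Indeed, it is the normal
closure in $A_Y$ of $[t_1,t_2]$, and
$[t_1,t_2]=[t_1t_4^{-1},t_2t_4^{-1}]\in[K,K]$. A pure braid group is an iterated
extension of free groups, so it has no non-trivial perfect subgroup. If
$\omega(\varphi(A_Y))$ were cyclic, then $\varphi(K)$ would consist of pure braids
and would be trivial. This is impossible, since $t_1t_2^{-1}\in K$ and
$f_1\ne f_2$.

By Theorem~\ref{artin}, we have $\omega\circ\varphi=\alpha\circ\omega$ on $A_Y$ for
an automorphism $\alpha$ of $\Sym_n$. The permutation $\alpha^{-1}(\omega(h))$
conjugates $(i\ \,i{+}1)$ to $(i{+}1\ \,i{+}2)$ for $1\le i\le n-2$, so it is
$(1\,2\cdots n)$. Thus $\omega\circ\varphi=\alpha\circ\omega$ on all of $G$. Since
$\omega$ is onto, it suffices to show that $\alpha$ is inner.

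Suppose that it is not. Then $n=6$ and $\omega(h)$ has cycle type $(3,2,1)$. If
$g\in G$ preserves a pair $Q\subset P$, then forgetting the other punctures turns
$g$ into a braid on two strands, that is, an integer $\ell_Q(g)$. This integer is
additive in $g$, it is odd exactly when $g$ exchanges the two points of $Q$, and
$\ell_{x(Q)}(xgx^{-1})=\ell_Q(g)$ for $x\in G$. The pure braid
$h^6=\varphi(\Delta_B)$ commutes with $\varphi(G)$, which induces every permutation
of $P$. Hence $\ell_Q(h^6)$ does not depend on $Q$. But it equals
$6\,\ell_Q(h)\equiv2\pmod 4$ when $Q$ is the $2$-cycle of $h$, and it equals
$2\,\ell_Q(h^3)\equiv0\pmod4$ when $Q$ lies in the $3$-cycle. This is a
contradiction.
\end{proof}

We may therefore assume that $f_i$ induces $(i\ \,i{+}1)$ and that $h$ induces
$(1\,2\cdots n)$.

\begin{lem}\label{shape}
There are an arc $b$ joining $1$ to $2$, an odd integer $m$, and $p,q\in\Z$ such
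that $f_1=H_b^m\,z$, where either
\begin{itemize}
\item[(i)] $\RR(f_1)=\{\hat b\}$ and $z=\Delta_B^q$, or
\item[(ii)] $\RR(f_1)=\{\hat b,e\}$ for a circle $e$ enclosing exactly $P$, and
$z=T_e^p\Delta_B^q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be the set of punctures enclosed by a circle of $\RR(f_1)$, so that
$2\le|X|\le n$. We claim that $X=\{1,2\}$ or $X=P$. If $gf_1g^{-1}$ commutes with
$f_1$, then by Theorem~\ref{blm}(1),(2) the sets $X$ and $g(X)$ are enclosed by
disjoint circles. They have the same size, so
\begin{equation}\label{block}
g(X)=X\qquad\text{or}\qquad g(X)\cap X=\varnothing.
\end{equation}
This applies to $g=f_1,f_3,f_4,\dots,f_{n-1}$. These elements induce
transpositions, and a transposition cannot move a set with at least two elements
off itself. So they all preserve $X$, and $X$ is a union of some of the sets
\[
\{1,2\},\qquad\{3,\dots,n\},\qquad\{*\}.
\]
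Now apply~\eqref{block} to $g=h^2$, which conjugates $f_1$ to $f_3$. If
$X\ne\{1,2\}$, then $X$ contains $*=h^2(*)$, or it contains both $3$ and
$5=h^2(3)$. In either case $h^2(X)=X$. Since $h^2(1)=3$, the set $X$ contains both
or neither of $\{1,2\}$ and $\{3,\dots,n\}$. The bounds on $|X|$ then give $X=P$,
which proves the claim.

Consequently $\RR(f_1)$ contains at most one circle around $\{1,2\}$, at most one
circle $e$ around $P$, and nothing else. Cut along $\RR(f_1)$, and let $\Sigma$ be
the piece containing $3,\dots,n$. The elements $f_1,f_3,f_4$ commute with $f_1$, so
they preserve each circle of $\RR(f_1)$. Thus they act on $\Sigma$ and fix the
puncture that comes from its outer boundary. The classes induced by $f_3$ and $f_4$
do not commute, because their permutations $(3\,4)$ and $(4\,5)$ do not. By
Proposition~\ref{facts}(2), $f_1$ is not pseudo-Anosov on $\Sigma$, so it is
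periodic there. It fixes $3$, $4$ and $5$, so it is trivial on $\Sigma$ by
Proposition~\ref{facts}(1).

As $f_1$ exchanges $1$ and $2$, these punctures are not in $\Sigma$. So the circle
around $\{1,2\}$ is present, and we write it as $\hat b$. Each piece other than
$\Sigma$ is a sphere with three punctures, on which a mapping class is determined
by its permutation. Therefore $H_b^{-1}f_1$ is trivial on every piece. The lemma
follows from Proposition~\ref{facts}(3), since $T_{\hat b}=H_b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $b$, $m$ and $z$ as in Lemma~\ref{shape}, and set $b_i=h^{i-1}(b)$. This arc
joins $i$ to $i+1$ (modulo $n$). The circle $\hat b_i$ is the only one in
$\RR(f_i)$ that encloses two punctures, so $b_i$ depends only on $i$ modulo $n$.

In case (ii), the circles $h^2(e)\in\RR(f_3)$ and $h^3(e)\in\RR(f_4)$ enclose $P$,
and they are disjoint from $e$ by Theorem~\ref{blm}(2). Hence $h^2(e)=e=h^3(e)$,
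and so $h(e)=e$. In particular $e$ is disjoint from every $b_i$. In both cases,
then, $z$ commutes with $h$ and with every $H_{b_i}$, and
\[
f_i=H_{b_i}^m\,z\qquad\text{for all } i\in\Z/n\Z.
\]

If $i-j\not\equiv0,\pm1$, then $\hat b_i$ and $\hat b_j$ are disjoint by
Theorem~\ref{blm}(2). They enclose disjoint pairs, so $b_i$ and $b_j$ are
disjoint. Canceling $z^3$ from the braid relation between $f_i$ and $f_{i+1}$ and
applying Lemma~\ref{braid}, we find that $m=\varepsilon\in\{\pm1\}$ and that $b_i$
and $b_{i+1}$ have disjoint interiors. All these disjointness properties hold at
once for the geodesic representatives in a complete hyperbolic metric on the
punctured disk. So $(b_i)$ is a polygon, and $h$ is a shift of it.

By Lemma~\ref{polygon}, we may conjugate $\varphi$ so that $(b_i)$ is a model
polygon and $h=\theta\Delta_Y^{2r}\Delta_B^s$. In case (ii) the polygon lies inside
$e$, so it does not enclose $*$, and it is one of the models (3). Moreover $e$ is
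then disjoint from $a_1\cup\dots\cup a_{n-1}$, and hence from $d$, so $e=d$. In
all cases we have obtained
\[
\varphi(t_i)=H_{b_i}^\varepsilon\,\Delta_Y^{2p}\Delta_B^q,\qquad
\varphi(\rho_B)=\theta\,\Delta_Y^{2r}\Delta_B^s,
\]
with $p=r=0$ for the models (2a) and (2b). Since $H_{a_i}=t_i$ and $H_{c_k}=v_k$,
the four rows of the table give the types (2a), (2b) and (3) of the theorem, after
renaming the exponents in the first two.
\end{proof}

\section{Additional remarks}\label{sec5}

\begin{rem}\label{castel}
Theorem~\ref{main} contains the classification of the endomorphisms of the braid
group on $n\ge5$ strands~\cite{Cas,CKM}, which the proof above did not use. Sending
$r_n$ to $1$ defines a retraction $\pi\colon G\to A_Y$ with
$\pi(\Delta_B)=\Delta_Y^2$. Given an endomorphism $\psi$ of $A_Y$, apply the
theorem to $\psi\circ\pi$ and compose the result with $\pi$. Since
$\Delta_Yt_{n-i}\Delta_Y^{-1}=t_i$ for $1\le i\le n-1$, we find that $\psi$ has
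cyclic image or is conjugate to $t_i\mapsto t_i^\varepsilon\Delta_Y^{2p}$ for some
$\varepsilon$ and $p$.
\end{rem}

\begin{rem}
The hypothesis $n\ge5$ cannot be relaxed to $n\ge4$. The assignment
$r_1,r_3\mapsto r_1$, $r_2\mapsto r_2$, $r_4\mapsto1$ defines an endomorphism of
$A[B_4]$ with $\varphi(t_1)=\varphi(t_3)\ne\varphi(t_2)$, and nothing in the list
of Theorem~\ref{main} has this property.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Art} E. Artin, \emph{Braids and permutations}, Ann. of Math. (2) 48
(1947), 643--649.

\bibitem{BM1} R. W. Bell, D. Margalit, \emph{Braid groups and the co-Hopfian
property}, J. Algebra 303 (2006), 275--294.

\bibitem{BM2} R. W. Bell, D. Margalit, \emph{Injections of Artin groups},
Comment. Math. Helv. 82 (2007), 725--751.

\bibitem{BLM} J. S. Birman, A. Lubotzky, J. McCarthy, \emph{Abelian and solvable
subgroups of the mapping class groups}, Duke Math. J. 50 (1983), 1107--1120.

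\bibitem{Cas} F. Castel, \emph{Geometric representations of the braid groups},
Ast\'erisque 378 (2016).

\bibitem{CP} F. Castel, L. Paris, \emph{Endomorphisms of Artin groups of type
$D$}, arXiv:2307.02880.

\bibitem{CC} R. Charney, J. Crisp, \emph{Automorphism groups of some affine and
finite type Artin groups}, Math. Res. Lett. 12 (2005), 321--333.

\bibitem{CKM} L. Chen, K. Kordek, D. Margalit, \emph{Homomorphisms between braid
groups}, arXiv:1910.00712.

\bibitem{DG} J. L. Dyer, E. K. Grossman, \emph{The automorphism groups of the
braid groups}, Amer. J. Math. 103 (1981), 1151--1169.

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups},
Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{GW} J. Gonz\'alez-Meneses, B. Wiest, \emph{On the structure of the
centralizer of a braid}, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 729--757;
arXiv:math/0305156.

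\bibitem{GL} E. A. Gorin, V. Ya. Lin, \emph{Algebraic equations with continuous
coefficients and some problems of the algebraic theory of braids}, Math. USSR-Sb.
7 (1969), 569--596.

\bibitem{KP} R. P. Kent IV, D. Peifer, \emph{A geometric and algebraic description
of annular braid groups}, Internat. J. Algebra Comput. 12 (2002), 85--97.

\bibitem{Kol} S. Kolay, \emph{Smallest noncyclic quotients of braid and mapping
class groups}, Geom. Topol. 27 (2023), 2479--2496; arXiv:2110.02162.

\bibitem{KM} K. Kordek, D. Margalit, \emph{Homomorphisms of commutator subgroups
of braid groups}, arXiv:1910.06941.

\bibitem{Lin} V. Lin, \emph{Braids and permutations}, arXiv:math/0404528.

\bibitem{Man} S. Manfredini, \emph{Some subgroups of Artin's braid group},
Topology Appl. 78 (1997), 123--142.

\bibitem{Or1} S. Yu. Orevkov, \emph{Automorphism group of the commutator subgroup
of the braid group}, arXiv:1506.05517.

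\bibitem{Or2} S. Yu. Orevkov, \emph{Homomorphisms of commutator subgroups of braid
groups with small number of strings}, arXiv:2010.02446.

\bibitem{PS1} L. Paris, I. Soroko, \emph{Endomorphisms of Artin groups of type
$\tilde A_n$}, arXiv:2406.02484.

\bibitem{PS2} L. Paris, I. Soroko, \emph{Endomorphisms of Artin groups of type
$B_n$}, arXiv:2409.12552.

\end{thebibliography}

\end{document}
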